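\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\X{{\mathbf x}}
\def\p{{\mathbf p}}
\def\C{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\A{{\mathcal A}}
\def\e{\varepsilon}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\dv}{div}

\title{\bfseries All planar quadratic vector fields for which the Kahan discretisation
is integrable, or is the root of a generalised Manin transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all 2-dimensional quadratic vector fields whose Kahan discretisation
preserves a pencil of curves for infinitely many step sizes. Up to affine equivalence
there are six classes. For every other field the Kahan map has positive algebraic
entropy for all but finitely many step sizes. No homogeneity, genericity or
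Hamiltonian structure is assumed. We then show that the Kahan maps of degree two which
are roots of generalised Manin transformations come from exactly five families, and
we give their symmetric QRT forms and integrals.
\end{abstract}

\section{Introduction}

Kahan \cite{Kahan}, and later Hirota and Kimura \cite{HK}, discretised quadratic
differential equations by polarising their right hand sides. Write the vector field as
$f=f_2+f_1+f_0$, with $f_j$ homogeneous of degree $j$, and let $h=2\e$ be the step
size. The Kahan map $\kappa:\X\mapsto\X'$ is defined by
\begin{equation}\label{kahan}
\X'-\X=2\e f_2(\X,\X')+\e f_1(\X+\X')+2\e f_0,
\end{equation}
where $f_2(\cdot,\cdot)$ is the symmetric bilinear form of $f_2$. It commutes with
affine changes of variables, and it is birational for all but finitely many $h$. We
take $\X=(x,y)\in\C^2$. We call $\kappa$ \emph{integrable} if it preserves a pencil,
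that is, if $I\circ\kappa$ is a M\"obius function of $I$ for some non-constant rational
function $I$. This is equivalent to zero algebraic entropy.

The best known integrable cases have the form
\begin{equation}\label{ham}
\dot\X=\varphi\,\cJ\nabla H,\qquad \cJ=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\end{equation}
They are those with cubic $H$ and $\varphi=1$ \cite{CMOQ13}, those with quadratic $H$
and affine $\varphi$ \cite{CMOQ19}, and the reduced Nahm systems with homogeneous
quartic or sextic $H$ \cite{PPS,CMMOQ,PZ}. Van der Kamp et al.\ \cite{Three} showed
that $\kappa$ is the root of a generalised Manin transformation when
$\varphi=L^{2-i}$ and $H=L^{i-1}Q$, where $i=1,2,3$, and $L$ and $Q$ are a linear and a
quadratic form. Decompositions into Manin involutions for inhomogeneous cubic and
quadratic $H$ followed in \cite{PSS,PS}.

Less is known in the opposite direction. The closest result is due to Zander \cite{Z},
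who classified the integrable Kahan maps among the \emph{homogeneous} fields
\eqref{ham} with $H=\ell_1^{\gamma_1}\ell_2^{\gamma_2}\ell_3^{\gamma_3}$, for three
distinct lines $\ell_j=0$. For inhomogeneous fields, particular systems have been
examined. Singularities are generically not confined for a perturbed sextic system
\cite{SST}, and there is numerical evidence of non-integrability for a perturbed
quartic system \cite{PSZ} and for three isochronous centres \cite{MP}.

In this paper we treat the whole 12-parameter space of quadratic fields.

\begin{theorem}\label{T1}
For a vector field $f$ of degree at most two on $\C^2$ the following are equivalent.
\begin{itemize}
\item[(a)] The Kahan map is integrable for infinitely many $h$.
\item[(b)] The Kahan map is integrable for every $h$ for which it is birational.
\item[(c)] In suitable complex affine coordinates, $f$ is in one of the classes
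\[
\begin{array}{rlll}
\mathrm{I}.&\dot x=p(x),&\dot y=q(x,y),&\deg p,\ \deg q\le2,\\
\mathrm{II}.&\dot x=xL,&\dot y=-yL,&\deg L(x,y)\le1,\\
\mathrm{III}.&\dot x=xy+r,&\dot y=x,&r\in\C,\\
\mathrm{IV}.&\dot x=H_y,&\dot y=-H_x,&\deg H\le3,\\
\mathrm{V}.&\dot x=xy,&\dot y=-y^2+ax^2+bx,&a,b\in\C,\\
\mathrm{VI}.&\dot x=x(x-y),&\dot y=y(y-2x).
\end{array}
\]
\end{itemize}
\end{theorem}

We call the fields of class I \emph{triangular}. They include all fields with $f_2=0$.

\begin{theorem}\label{T2}
Suppose that for general $h$ the Kahan map of $f$ is not a collineation. It is the root
of a generalised Manin transformation for uncountably many $h$ if and only if $f$ is
affinely equivalent either to
\begin{equation}\label{rev}
\dot x=xy,\qquad \dot y=\gamma y^2+ax^2+bx+c
\end{equation}
with
\begin{equation}\label{four}
\gamma=\tfrac12,\ b=0,\quad\text{or}\quad \gamma=0,\ c=0,\quad\text{or}\quad
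\gamma=-\tfrac12,\quad\text{or}\quad \gamma=-1,\ c=0,
\end{equation}
or to
\begin{equation}\label{wei}
\dot x=y,\qquad \dot y=x^2+c.
\end{equation}
It is then such a root for all but finitely many $h$.
\end{theorem}

The cases \eqref{four} are the systems \eqref{ham} with $\varphi=L^{2-i}$ and
$H=L^{i-1}Q$ for $i=1-2\gamma=0,1,2,3$. Here $L=x$ and $Q=\frac12y^2+q(x)$, and the
quadratic polynomial $q$ is arbitrary, except that $q(0)=0$ when $i=3$. Those with
$i\ge1$ and $b=c=0$ are the classes of \cite{Three}.

The main new content of both theorems is that the lists are complete. We prove this by
bounding the lengths of the singular orbits of $\kappa$ from above, using the pencil,
and from below, using a scaling limit in the spirit of Painlev\'e's $\alpha$-method.

\section{Invariant pencils, singular orbits and Manin involutions}

Suppose that a rational function $I$ has degree two on a general line through a point
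$\p$. The \emph{generalised Manin involution} $\iota_\p$ exchanges the points of such a
line at which $I$ has the same value. If $\sigma$ is a projective involution which
preserves the pencil of $I$, then $\sigma\circ\iota_\p$ is called the \emph{root} of
its square, the generalised Manin transformation $\iota_{\sigma(\p)}\circ\iota_\p$
\cite{KMQ}.

We use three results from birational dynamics.
\begin{itemize}
\item[(F1)] A birational map of $\PP^2$ has zero entropy if and only if it preserves a
pencil. See \cite[Theorem 0.2]{DF} and \cite[Proposition 2.3]{BD}, and \cite{DN} for
the converse.
\item[(F2)] In an algebraic family of birational maps of $\PP^2$ the entropy is lower
semicontinuous in the Zariski topology \cite[Section 4]{Xie}.
\item[(F3)] If an automorphism of a rational surface preserves a fibration and acts
with infinite order on the Picard group, then it acts with finite order on the base of
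the fibration. See \cite{Giz} and \cite[Theorem 3.1]{CD}.
\end{itemize}

Let $T$ be a birational map of $\PP^2$ of degree two. Counting infinitely near points
as well as proper ones, $T$ has three base points $P_i^+$ and $T^{-1}$ has three base
points $P_i^-$. The map induces a bijection from the points other than the $P_i^+$ to
the points other than the $P_i^-$. The labels can be chosen so that the following rule
holds \cite{AC}. A pencil of degree $d$, without fixed components and with
multiplicities $m(P)$, is mapped to a pencil with
\begin{equation}\label{rule}
\text{degree } 2d-\sum_i m(P_i^+),\qquad
\text{multiplicity } d-\sum_{j\ne i}m(P_j^+)\text{ at }P_i^-,
\end{equation}
and multiplicity $m(P)$ at $T(P)$. With these labels, $P_j^+$ is infinitely near to
$P_i^+$ exactly when $P_j^-$ is infinitely near to $P_i^-$.

As in \cite{BK,Z}, the $i$-th \emph{singular orbit} is $P_i^-,T(P_i^-),\dots$, stopped
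when it reaches a base point $P^+_{\pi(i)}$. Let $n_i\le\infty$ be its number of terms.
Since $T$ is injective and no $P_i^-$ is an image, the singular orbits are disjoint and
have no repeated terms.

\begin{lemma}\label{ineq}
Let $T$ preserve a pencil of degree $d$. Put $m_i=m(P_i^+)$ and $\A=\{i:m_i>0\}$. Then
$n_i$ is finite for $i\in\A$, the map $\pi$ permutes $\A$, and
\begin{equation}\label{sum}
\sum_{i\in\A}\frac1{n_i}\ge1 .
\end{equation}
If equality holds, then $n_im_i=d$ for $i\in\A$, and all base points of the pencil
belong to these orbits.
\end{lemma}

\begin{proof}
By \eqref{rule} and invariance, $d=\sum m_i$ and $m(P_i^-)=m_i$, and $m$ is constant on
each singular orbit. A pencil has finitely many base points, which gives the first two
claims. Intersecting two general members gives $d^2=\sum_Pm(P)^2$. By the
Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
\sum_{\A}n_im_i^2\le d^2=\Big(\sum_\A m_i\Big)^2
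\le\Big(\sum_\A\frac1{n_i}\Big)\Big(\sum_\A n_im_i^2\Big),
\end{equation}
and the remaining claims follow.
\end{proof}

\section{Base points of the Kahan map}\label{sbase}

From now on $\e$ is an indeterminate, and we work over the field $K$ of formal Puiseux
series in $\e$. This field is isomorphic to $\C$, so the results above apply to it. By
(F1) and (F2), each of the conditions (a) and (b) of Theorem \ref{T1} is equivalent to
the integrability of $\kappa$ over $K$. The coefficients of $f$ remain complex numbers.

\begin{lemma}\label{period}
If $R\in K(x,y)$ and $R\circ\kappa^N=R$ for some $N\ge1$, then $R\circ\kappa=R$.
\end{lemma}

\begin{proof}
The function $R$ is a sum of functions $R_\zeta$ with
$R_\zeta\circ\kappa=\zeta R_\zeta$ and $\zeta^N=1$. Since $\kappa=\mathrm{id}+O(\e)$, a
non-zero $R_\zeta$ has the same leading term in $\e$ as $R_\zeta\circ\kappa$. Hence
$\zeta=1$.
\end{proof}

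Let $X=(x:y:z)$ be homogeneous coordinates. For a linear form $\xi=\xi_1x+\xi_2y$, let
$S_\xi$ be the symmetric bilinear form of $z^2\xi(f(\X/z))$. Equation \eqref{kahan}
says that all the forms
\[
B_\xi(X,X')=z\,\xi(X')-z'\xi(X)-2\e S_\xi(X,X')
\]
vanish. The zeros of the binary cubic $\Gamma(\X)=\det(\X,f_2(\X))$ are the invariant
directions of $f_2$. Splitting $B_\xi$ into its skew and symmetric parts gives
\begin{equation}\label{Delta}
\Delta(\xi):=\det B_\xi=2\e\,\Gamma(-\xi_2,\xi_1)-8\e^3\det S_\xi .
\end{equation}

\begin{lemma}\label{base}
Let $\kappa$ be a birational Kahan map with $\Delta\ne0$. Then it has degree two. The
proper base points of $\kappa$ and $\kappa^{-1}$ are the left and right kernels
$P_\xi^+$ and $P_\xi^-$ of $B_\xi$, where $\xi$ runs over the roots of $\Delta$, and
these two points carry the same label. For a simple root, no base point is infinitely
near to them. If $P_\xi^+=P_\xi^-$, then $f$ is triangular.
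\end{lemma}

\begin{proof}
The point $\kappa(X)$ is the cross product of the covectors $B_x(X,\cdot)$ and
$B_y(X,\cdot)$. This triple of quadratic forms vanishes exactly on the left kernels of
the $B_\xi$. No $B_\xi$ has rank one, since the image of $\kappa$ would then lie in a
line. So the triple has finitely many zeros, and $\kappa$ has degree two. Distinct roots
have distinct kernels, because $\Delta\ne0$. The same applies to $\kappa^{-1}$. The
equation $B_\xi=0$ matches the lines through $P_\xi^+$ with the lines through
$P_\xi^-$, so the labels agree by \eqref{rule}.

If there is a base point infinitely near to $X=P^+_\xi$, the triple vanishes at $X+tY$
modulo $t^2$, for some $Y$ independent of $X$. Then $B_{\xi+t\eta}(X+tY,\cdot)\equiv0$
modulo $t^2$ for some $\eta$, which is independent of $\xi$ because
$B_\xi(Y,\cdot)\ne0$. Hence $\xi$ is a multiple root.

If $P_\xi^+=P_\xi^-$, this point is in the kernel of the skew part of $B_\xi$, so it is
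$(-\xi_2:\xi_1:0)$. It is also in the kernel of $S_\xi$, so $\xi(f)$ is a polynomial in
$\xi$. This condition on $\xi$ is algebraic over $\C$, and therefore has a complex
solution.
\end{proof}

If $\A=\{i\}$, then $P_i^\pm$ are proper, since multiplicities do not increase on
passing to infinitely near points. Moreover $P_i^-=P_i^+$ by Lemma \ref{ineq}. Thus
\begin{equation}\label{two}
|\A|\ge2\quad\text{if $\Delta\neq0$ and $f$ is not triangular.}
\end{equation}

\begin{lemma}\label{short}
Suppose that $f$ is not triangular, that $\Gamma\ne0$, and that $f_2$ is not linearly
equivalent to $(0,xy)$. If $\kappa(P_\xi^-)=P_\xi^+$, then there are complex affine
coordinates, in which the linear part of $x$ is proportional to $\xi$, such that
\begin{equation}\label{nf2}
\dot x=xy,\qquad \dot y=-y^2+qy+x(ax+ey+b).
\end{equation}
\end{lemma}

\begin{proof}
The points $P_\xi^\pm$ are distinct, and $B_\xi(P_\xi^-,P_\xi^+)=0$. So $B_\xi$
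vanishes whenever both arguments lie on the line $\ell$ joining them, and so do its
skew and symmetric parts. This means that $\ell$ passes through $(-\xi_2:\xi_1:0)$ and
is a component of the conic $S_\xi=0$. In particular $\Gamma(-\xi_2,\xi_1)=0$, so we
may take $\xi$ to be complex, say $\xi=x$. Then $\ell$ is defined over $\C$ too.

Suppose that $\ell$ is the line at infinity. Then $\dot x$ is affine, and we may take
$y=\dot x$. We find $P_\xi^\pm=(\mp\e:1:0)$. If $f_2=(0,a_0x^2+a_1xy+a_2y^2)$, then
$B_y(P_\xi^-,P_\xi^+)=0$ reads $a_2=\e^2a_0$. So $a_0=a_2=0$, which we have excluded.

Hence we may take $\ell$ to be $x=0$. Then $\dot x/x$ is affine, and we take it as $y$.
Now $P_\xi^\pm=(0,\pm1/\e)$. If $\dot y=\gamma y^2+qy+c$ on $\ell$, then
$B_y(P_\xi^-,P_\xi^+)=0$ reads $1+\gamma=\e^2c$. So $\gamma=-1$ and $c=0$.
\end{proof}

\subsection*{Scaling limits}

We shall multiply $x$ and $y$ by positive powers of $\e$, in such a way that
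\eqref{kahan} tends to the Kahan equations, with $\e=1$, of a weighted homogeneous
field $f^0$. The limit map $\kappa^0$ is birational, because for $f^0$ all non-zero
step sizes give conjugate maps. Every point of $\PP^2(K)$ has a limit in $\PP^2(\C)$.
The limit of an infinitely near point means that of the proper point beneath it. Points
whose original coordinates are complex numbers tend to the origin.

Suppose that the cubic $\Delta^0$ of $\kappa^0$ is non-zero. Then the roots of $\Delta$
tend to those of $\Delta^0$, with multiplicities, and the points $P_\xi^\pm$ tend to
the corresponding points of $\kappa^0$. If $\lim X$ is not a base point of $\kappa^0$,
then $\kappa$ is regular at $X$ and $\lim\kappa(X)=\kappa^0(\lim X)$. Call the
$\kappa^0$-orbit of $\lim P_i^-$, stopped when it reaches a base point of $\kappa^0$,
the $i$-th \emph{limit orbit}, and let $\nu_i\le\infty$ be its number of terms. Then
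\begin{equation}\label{lower}
n_i\ge\nu_i .
\end{equation}
For homogeneous fields, the next lemma is essentially the orbit calculation of
\cite{Z}.

\begin{lemma}\label{line}
Let $f^0=(x(\tau y+\alpha x),\ \rho y^2+xN)$, where $N$ is affine,
$(\rho,\tau)\ne(0,0)$ and $\Delta^0\neq0$. Then $\xi=x$ is a root of $\Delta^0$, and
$P_x^+$ is the only proper base point of $\kappa^0$ on $x=0$. The orbit of $P_x^-$ lies
on this line and avoids the origin. Its length is $\nu=1-\tau/\rho$ if this is a
positive integer, and is infinite otherwise.
\end{lemma}

\begin{proof}
We have $P_x^\pm=(0:1:\pm\tau)$. At $X=(0:1:s)$ we have $B_x=(s-\tau)x'$, and
$B_y\equiv(s-2\rho)y'-z'$ modulo $x'$. So for $s\ne\tau$ the map is regular at $X$, and
sends $s$ to $s-2\rho$.
\end{proof}

\begin{lemma}\label{crit}
Suppose that $\kappa$ is integrable, that the limit orbits are finite and avoid the
origin, and that $\sum_i1/\nu_i=1$. Then $n_i=\nu_i$ for all $i$, and $\dv f$ vanishes
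at every isolated zero of $f$.
\end{lemma}

\begin{proof}
By \eqref{sum} and \eqref{lower} we have $\A=\{1,2,3\}$ and $n_i=\nu_i$, with equality
in \eqref{sum}. So the base points of the pencil are exactly the points of the singular
orbits. Blowing them up turns the pencil into a fibration and $\kappa$ into an
automorphism. The rule \eqref{rule} gives its action on the Picard group. An invariant
class therefore has self-intersection $(\sum k_i)^2-\sum n_ik_i^2$, where $k_i$ is its
multiplicity along the $i$-th orbit. This is at most zero, by the Cauchy--Schwarz
inequality. Hence the action has infinite order, since otherwise the sum of the orbit
of an ample class would be invariant and ample. By (F3) and Lemma \ref{period}, the
function $I$ defining the pencil satisfies $I\circ\kappa=I$.

Let $\X_*$ be an isolated zero of $f$, with eigenvalues $\lambda_1,\lambda_2$. It tends
to the origin, so it is not a base point of the pencil. We may assume that $I$ is
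regular and zero there. The point $\X_*$ is fixed by $\kappa$, with multipliers
$\mu_j=(1+\e\lambda_j)/(1-\e\lambda_j)$. The lowest order part of $I$ is invariant under
the linearised map, so $\mu_1^k\mu_2^l=1$ for some integers $k,l\ge0$, not both zero. If
$\lambda_1\lambda_2\ne0$, a comparison of zeros and poles in $\e$ gives
$\lambda_1+\lambda_2=0$.

It remains to exclude $\lambda_1=0\ne\lambda_2$. In that case the lowest order part of
$I$ is a multiple of $s^k$, where $s$ is the eigencoordinate with multiplier $1$. As
$\mu_2\ne1$, there is an invariant formal curve parametrised by $s$, the centre
manifold. On it, $\kappa$ is tangent to the identity and preserves the non-constant
series $I$, so it is the identity. By \eqref{kahan}, $f$ vanishes along this curve, and
$\X_*$ is not isolated.
\end{proof}

In the next two sections we assume that $\kappa$ is integrable and that $f$ is not
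triangular. We show that $f$ is in one of the classes II--VI.

\section{Three distinct invariant directions}

Let $\Gamma$ have three distinct roots. We can choose coordinates in which
$\Gamma=xy(y-x)$, and then
\begin{equation}\label{LV}
f_2=\big(x(\gamma_2x+(\gamma_1-1)y),\ y((\gamma_2-1)x+\gamma_1y)\big).
\end{equation}
Put $\gamma_3=1-\gamma_1-\gamma_2$. In the variables $\e x,\e y$ the limit field is
$f^0=f_2$. Since $\det S_\xi=0$ for this field, $\Delta^0$ has three distinct roots. So
all $P_i^\pm$ are proper, and the limits of the $P_i^+$ are distinct. On the lines
$x=0$, $y=0$ and $x=y$ the ratio $\rho:\tau$ is $\gamma_i:(\gamma_i-1)$, with $i=1,2,3$
respectively. By Lemma \ref{line}, $\nu_i=1/\gamma_i$ whenever $\nu_i$ is finite. The
same lemma shows that $\pi(i)=i$ whenever $n_i=\nu_i<\infty$. In particular $n_i=1$
would give $P_i^-=P_i^+$, so $n_i\ge2$ for all $i$ by Lemma \ref{base}. By \eqref{two}
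there are two cases.

\medskip\noindent\textbf{The case $|\A|=2$}, say $\A=\{1,2\}$. Lemma \ref{ineq} gives
$n_1=n_2=2$ and $m_1=m_2=d/2$. The four points $P_1^\pm,P_2^\pm$ are distinct, and by
B\'ezout's theorem no three are collinear. By \eqref{rule}, $\kappa$ preserves the
pencil of conics through them.

Suppose that $\pi$ exchanges $1$ and $2$. The map is a local isomorphism at $P_1^-$,
with image $P_2^+$, so it acts on lines by
\[
P_1^+P_1^-\ \mapsto\ P_1^-P_2^+\ \mapsto\ P_2^+P_2^- .
\]
The first and last lines form one conic of the pencil, and the middle line lies in
another. So $\kappa$ exchanges two members of the pencil, and acts on it with order two.
This contradicts Lemma \ref{period}.

Hence Lemma \ref{short} applies to two different roots. In suitable coordinates,
\[
\dot x=xM,\qquad \dot y=yN,\qquad
M=\alpha_0+\alpha_1x+\alpha_2y,\qquad N=\beta_0+\beta_1x+\beta_2y,
\]
with $\alpha_2\beta_1\ne0$. On $x=0$ the function
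$\dot M=\alpha_2y(\beta_0+\beta_2y)$ must have the form $-M^2+qM$. This gives
$\beta_2=-\alpha_2$ and $\alpha_0(\alpha_0+\beta_0)=0$. The line $y=0$ likewise gives
$\alpha_1=-\beta_1$ and $\beta_0(\alpha_0+\beta_0)=0$. Thus $N=-M$, and $f$ is in
class II.

\medskip\noindent\textbf{The case $|\A|=3$.} All $\nu_i$ are finite, and
$\sum1/\nu_i=\sum\gamma_i=1$. Up to order, $(\nu_1,\nu_2,\nu_3)$ is $(3,3,3)$, $(2,4,4)$
or $(2,3,6)$, and Lemma \ref{crit} applies. As no $\gamma_i$ is zero, $f_2$ vanishes only
at the origin. By B\'ezout's theorem, the set of zeros of $f$ is finite and non-empty.

For $(3,3,3)$, formula \eqref{LV} gives $\dv f_2=0$. So $\dv f$ is constant, and it is
zero by Lemma \ref{crit}. This is class IV.

Otherwise $n_1=\nu_1=2$, and $f$ can be written as \eqref{nf2}, with $\dv f=q+ex-y$. The
origin is a zero, so $q=0$. If $e=0$ we are in class V. Let $e\ne0$. We have $a\ne0$,
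because $f_2(1,0)\ne0$, and the zero $(-b/a,0)$ shows that $b=0$. So $f$ is homogeneous,
and by \eqref{LV} it is determined by the $\nu_i$ up to linear equivalence. The triple
$(2,4,4)$ is that of the field $(xy,2x^2-y^2)$ of class V, and $(2,3,6)$ is that of
class VI.

\section{A multiple invariant direction}

In the remaining cases we may assume that $x^2$ divides $\Gamma$, that is,
\[
f_2=(\gamma x^2+exy,\ \delta x^2+\beta xy+ey^2).
\]
If $\Gamma=0$, then $f_2$ is a linear form times $\X$, and by taking this form as $x$ we
get $e=0$. Suppose that $\Gamma\ne0$ and $e\ne0$, and use the limit $f^0=f_2$. Lemma
\ref{line} applies with $\rho=\tau=e$, so all roots of $\Delta$ which tend to $x$ have
infinite singular orbits. There is at most one other root, and it is simple. Then
$|\A|\le1$ by Lemma \ref{base}, contrary to \eqref{two}.

So $e=0$. Interchange $x$ and $y$. As $f$ is not triangular, we may take the affine
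function $\dot y-\gamma y^2$ as a new coordinate $x$. After renaming $\delta$, this gives
\begin{equation}\label{lien}
\dot x=\beta xy+\delta y^2+py+qx+r,\qquad \dot y=\gamma y^2+x .
\end{equation}
By scaling we may assume that $\beta$ is $1$ or $0$.

\subsection*{The case $\beta=1$}

In the variables $\e^2x,\e y$ the limit field is $f^0=(xy,\gamma y^2+x)$, and
\eqref{Delta} gives
\[
\Delta^0=2\xi_2\big((1-\gamma)\xi_1^2+\gamma\xi_2^2\big).
\]
Lemma \ref{line} applies to the root $\xi=x$, with $\rho=\gamma$ and $\tau=1$. If
$\gamma=1$, this root is triple and its orbit is infinite. Then $\A$ is empty, which is
impossible.

If $\gamma=0$, the orbit of this root is again infinite. In addition, $\xi=y$ is a root
of $\Delta$. In the unscaled variables, $P_y^\pm$ are the points $t=\mp1/\e$ of the line
at infinity $(t:1:0)$. For $t\ne-1/\e$ the map $\kappa$ is regular at $(t:1:0)$, and it
sends $t$ to $-t-2\delta$. If $\delta\ne0$, the orbit of $P_y^-$ therefore never reaches
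a base point, contrary to \eqref{two}. So $\delta=0$, and a shift of $y$ gives
\begin{equation}\label{r1}
\dot x=xy+py+r,\qquad \dot y=x .
\end{equation}
We return to this system below.

Now let $\gamma\ne0,1$, so that $\Delta^0$ has three distinct roots. Give $\xi=x$ the
label $3$. We use the collineation of \cite{Three},
\begin{equation}\label{uv}
u=\frac{1+\e y}{x},\qquad v=\frac{1-\e y}{x}.
\end{equation}
For any field \eqref{rev}, the first Kahan equation becomes $u'=v$. With $w=v'$ and
$(\hat a,\hat b,\hat c)=\e^2(a,b,c)$, the second becomes
\begin{equation}\label{qrt}
A_0uw+A_1(u+w)+A_2=0,
\end{equation}
where
\[
A_0=1-\gamma+\hat c,\qquad A_1=(\gamma+\hat c)v+\hat b,\qquad
A_2=(\hat c-1-\gamma)v^2+2\hat bv+4\hat a .
\]
For $\kappa^0$ we have $\hat a=\hat c=0$ and $\hat b=1$. Put $(U,V,W)=(u+1,v+1,w+1)$ and
$k=\gamma/(\gamma-1)$, so that $k\ne0,1$. Then \eqref{qrt} reads
\[
(U-kV)(W-kV)=(1-k)^2(V-r_1)(V-r_2),\qquad r_1+r_2=r_1r_2=\frac4{1-k},
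\]
and $r_1\ne r_2$. The base points of $\kappa^0$ are the two points $(kr_j,r_j)$ and
$(1:0:0)$. The first two limit orbits start at the points $(r_j,kr_j)$.

We claim that $\nu_1,\nu_2\ge3$. By symmetry it suffices to consider $(r_1,kr_1)$. If it
were a base point, we would have $k=-1$ and $r_1+r_2=0$, which is false. For $k=-1$ its
image is $(0:1:0)$, which is not a base point. For $k\ne-1$ its image is $(kr_1,W)$, with
\[
W=k^2r_1+\frac{(1-k)^2}{1+k}(r_2-kr_1).
\]
This is a base point only if $W=r_1$, that is, if $(1+3k)r_1=(1-k)r_2$. The value of
$r_1+r_2$ then gives $r_1=2/(1+k)$, and the value of $r_1r_2$ gives $1+3k=(1+k)^2$. So
$k$ is $0$ or $1$, and the claim follows.

By \eqref{sum} and \eqref{lower}, $\nu_3=1-1/\gamma$ must now be $2$ or $3$. In these two
cases the recurrence produces the sequences
\[
\begin{array}{lll}
\gamma=-1:&r_{1,2}=4\pm2\sqrt2,\quad& r_1,\ r_1/2,\ 4/3,\ r_2/2,\ r_2,\\[2pt]
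\gamma=-\frac12:&r_{1,2}=3\pm\sqrt3,& r_1,\ r_1/3,\ r_2/3,\ r_2,
\end{array}
\]
and their reverses. Thus $(\nu_1,\nu_2,\nu_3)$ is $(4,4,2)$ or $(3,3,3)$. The origin
$x=y=0$ lies at infinity in the $(U,V)$-plane, so these two orbits avoid it and Lemma
\ref{crit} applies. The set of zeros of \eqref{lien} is finite and non-empty, since
eliminating $x$ gives a cubic equation for $y$.

For $\gamma=-\frac12$ the divergence is constant. Hence it is zero, and $f$ is in class
IV. For $\gamma=-1$ we have $n_3=2$, and $\pi(3)=3$ by Lemma \ref{line}. Also
$\Gamma\ne0$, and the components of $f_2$ are independent. So $f$ can be written as
\eqref{nf2}, where $q=0$ by Lemma \ref{crit}. As $f_2$ has a non-trivial zero, $a=0$. As
$\Gamma=xy(ex-2y)$ has a multiple root, $e=0$. So $f$ is in class V.

\subsection*{The case $\beta=0$, and system \eqref{r1}}

If $\beta=0$ and $\gamma\ne0$, we remove $\delta$ by replacing $x$ with
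$x-\delta y/\gamma$, and complete the square in $\dot y$. If $\beta=\gamma=0$, then
$\delta\ne0$, and we remove $p$ by a shift of $y$. After scaling we obtain, respectively,
\begin{align}
\dot x&=py+qx+r,&\dot y&=y^2+x,\label{r2}\\
\dot x&=y^2+qx+r,&\dot y&=x.\label{r3}
\end{align}
One lemma covers these two systems and \eqref{r1}.

\begin{lemma}\label{rec}
Let $T:(u,v)\mapsto(v,w)$ be given by $w(v-b)=\mu u(v-a)+\lambda v+\theta$, where
$\mu\ne0$ and $a\ne b$. Put
\[
\phi(t)=\mu t+\lambda,\qquad t_-=\frac{\lambda a+\theta}{a-b},\qquad
t_+=\frac{\lambda b+\theta}{\mu(a-b)} .
\]
If $t_-\notin\{b,t_+\}$ and $T$ preserves a pencil, then $\phi^j(b)=a$ for some $j\ge1$.
\end{lemma}

\begin{proof}
The map has degree two. We write the points infinitely near to $(1:0:0)$ and $(0:1:0)$,
in the directions of the lines $v=t$ and $u=t$, as the points $(\infty,t)$ and
$(t,\infty)$ of $\PP^1\times\PP^1$. Then
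\[
\begin{array}{lll}
P_1^+=(1:0:0),&P_2^+=(\infty,a),&P_3^+=(t_+,b),\\
P_1^-=(0:1:0),&P_2^-=(b,\infty),&P_3^-=(a,t_-).
\end{array}
\]
We have $T(P_1^-)=P_1^+$, so $n_1=2$. The condition on $t_-$ gives $n_3\ge3$. By
\eqref{sum}, $n_2$ is finite. On $\PP^1\times\PP^1$ the map is regular at $(t,\infty)$,
with image $(\infty,\phi(t))$. For $t\neq a$ it is regular at $(\infty,t)$, with image
$(t,\infty)$. So the second orbit can only end if $\phi^j(b)=a$ for some $j\ge1$.
\end{proof}

For \eqref{r2} and \eqref{r3}, and fixed $y$, the value $y'$ is a non-constant affine
function of $x$. So $(y,y')$ are birational coordinates. To eliminate $x$, add two
consecutive copies of the first Kahan equation, and substitute for $x+x'$ from the
second. For \eqref{r2}, with $(u,v)=2\e(y,y')$, the result is
\begin{equation}\label{recA}
(1-\e q)(w-v-vw)-(1+\e q)(v-u-uv)=\e^2p(u+2v+w)+8\e^3r .
\end{equation}
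For \eqref{r1}, the coordinates $(u,v)=\e(y-\e x,\,y+\e x)$ give the same recurrence,
with $q=0$ and with $r/2$ in place of $r$. In the notation of Lemma \ref{rec},
\[
a=-1+\frac{\e^2p}{1+\e q},\quad b=1-\frac{\e^2p}{1-\e q},\quad
\mu=\frac{1+\e q}{1-\e q},\quad \lambda=-\frac{2+2\e^2p}{1-\e q},\quad\theta=O(\e^3).
\]
As $\e\to0$ we have $t_\pm\to\pm1$ and $\phi^j(b)\to1-2j$. So the lemma applies, and
$j=1$. Since
\[
(1-\e q)(\phi(b)-a)=-\e^2p\,(\mu+2+\mu^{-1}),
\]
we get $p=0$. Then \eqref{r2} is triangular, and \eqref{r1} is in class III.

For \eqref{r3}, with $(u,v)=2\e^2(y,y')$, the recurrence is
\[
w(v-1+\e q)=-u(v-1-\e q)-2v-8\e^4r .
\]
Suppose that $q\ne0$. Then $\e t_\pm\to\pm1/q$, so the lemma applies. But the
$\phi$-orbit of $b=1-\e q$ is $\{1-\e q,\,-3+\e q\}$, which does not contain $a=1+\e q$.
So $q=0$, and $f$ is in class IV. This proves that (a) implies (c) in Theorem \ref{T1}.

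\section{Integrals and QRT forms}

We now show that the fields of Theorem \ref{T2} give roots. For \eqref{rev} we use the
coordinates \eqref{uv}. For \eqref{wei} we use $(u,v)=\e^2(x-\e y,\,x+\e y)$ and put
$\hat c=\e^4c$. This gives \eqref{qrt} again, now with $A_0=1$, $A_1=v-1$ and
$A_2=v^2+2v+4\hat c$. In both cases $\kappa=\sigma\circ\iota$, where
\[
\sigma:(u,v)\mapsto(v,u),\qquad \iota:(u,v)\mapsto(w,v).
\]
By Vieta's formulas, $\iota$ exchanges the roots of $F=F_2(v)u^2+F_1(v)u+F_0(v)$ if
\begin{equation}\label{apolar}
A_0F_0-A_1F_1+A_2F_2=0 .
\end{equation}
Substitution shows that the following symmetric polynomials $F$ and $G$ satisfy this
linear condition.
\begin{align*}
\gamma=\tfrac12,\ b=0:\quad&F=(u-v)^2+2\hat c(u+v)^2-8\hat a,\qquad G=u+v;\\[3pt]
\gamma=0,\ c=0:\quad&F=(u+v)^2-4\hat a,\qquad G=(u+\hat b)(v+\hat b);\\[3pt]
\gamma=-\tfrac12:\quad&F=(u-v)^2-2\hat c(u+v)^2-2\hat b(u+v)
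 -\frac{4\hat b^2+8\hat a(1-2\hat c)}{3+2\hat c},\\
&G=(u+v)\big(2uv-\hat b(u+v)-4\hat a\big);\\[3pt]
\gamma=-1,\ c=0:\quad&F=3(u-v)^2-4\hat b(u+v)-2\hat b^2-6\hat a,\\
&G=(3u-\hat b)(3v-\hat b)\big(3uv-5\hat b(u+v)-\hat b^2-12\hat a\big);\\[3pt]
\text{system \eqref{wei}}:\quad&F=4uv(u+v)-3(u-v)^2-4\hat c(u+v)^2
 +4\hat c(3+4\hat c)(u+v),\\
&G=1-u-v .
\end{align*}
In each case $I=F/G$ is symmetric and non-constant, so it depends on $u$. As binary
quadratics in $u$, the polynomials $F$ and $G$ have no common root, for by
\eqref{apolar} they would then share both. So $I$ has degree two on a general line
$v=\text{const}$, and $\iota$ is its generalised Manin involution with $\p=(1:0:0)$.
Hence $\kappa$ is a root, in symmetric QRT form \cite{QRT}, with integral $I$. This
remains true for all but finitely many numerical values of $h$.

We can now finish the proof of Theorem \ref{T1}. Class V has just been treated. In class
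I, $x'$ is a M\"obius function of $x$. In classes II and III the Kahan equations give
\[
\frac{x'y'}{1-\e^2L(\X')^2}=\frac{xy}{1-\e^2L(\X)^2}
\qquad\text{and}\qquad
2x'-y'^2+\e^2x'^2=2x-y^2+\e^2x^2+4\e r
\]
respectively. The first of these is a case of the result of \cite{CMOQ19}. In class IV
the Kahan map has a rational integral by \cite{CMOQ13}. Class VI is the sextic reduced
Nahm system, with $H=x^3y^2(3x-2y)$, whose Kahan map has a rational integral by
\cite{PPS,CMMOQ,PZ}. So (c) implies (b). \qed

\section{Roots of generalised Manin transformations}\label{sroot}

It remains to show that the list in Theorem \ref{T2} is complete.

\medskip\noindent\textbf{The symmetry is a reflection.} Fix a numerical value of $h$ for
which $\kappa=\sigma\circ\iota_\p$ has degree two. Every bilinear form $B$ which vanishes
on the graph of $\kappa$ is one of the $B_\xi$. Indeed, outside a finite set we have
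$B(X,\cdot)=c_1B_x(X,\cdot)+c_2B_y(X,\cdot)$, where the $c_j$ are regular functions of
$X\in\PP^2$, and such functions are constant.

Since $\sigma\kappa\sigma=\kappa^{-1}$, this applies to $B_\xi(\sigma X',\sigma X)$. A
comparison of skew parts shows that $\sigma$ preserves the line $z=0$. So it is affine,
and we take one of its fixed points as the origin. The skew parts then give
$B_\xi(\sigma X',\sigma X)=-B_{\xi\circ\sigma}(X,X')$, and the symmetric parts give
$f\circ\sigma=-\sigma\circ f$. In particular $\sigma\ne\mathrm{id}$.

The form $\det(\p,X,\sigma X')$ also vanishes on the graph, so it equals some $B_\xi$
with $\xi\neq0$. Hence $\p$ is the left kernel of $B_\xi$, and
\[
0=B_\xi(X,\sigma X)=\xi(\sigma\X-\X)-2\e S_\xi(X,\sigma X)\qquad(z=1).
\]
The first term is odd under $\sigma$ and the second is even, so $\xi\circ\sigma=\xi$. We
may therefore take $\sigma(x,y)=(x,-y)$ and $\xi=x$. Then
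\begin{equation}\label{revgen}
\dot x=y(\alpha x+\beta),\qquad \dot y=\gamma y^2+ax^2+bx+c .
\end{equation}

The affine maps which send $f$ to $\pm f$ form an algebraic group, and such a group has
finitely many conjugacy classes of involutions. The maps which preserve $f$ commute with
$\kappa$. So we may assume that the same $\sigma$ works for uncountably many $h$. One of
these values is transcendental over the coefficients of \eqref{revgen}, and we can again
work over $K$. The function $I$ of the pencil satisfies $I\circ\kappa^2=I$, so
$I\circ\kappa=I$ by Lemma \ref{period}.

If $\alpha=\beta=0$, the lines through $\p$ are $x=\text{const}$, so $x$ and $I$ are
independent integrals. Then $\kappa$ has finite order, and it is the identity by Lemma
\ref{period}. This is excluded, so we may assume that $\dot x=xy$ or $\dot x=y$.

\medskip\noindent\textbf{Comparison with Theorem \ref{T1}.} We show that either $f$ is
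listed in Theorem \ref{T2}, or $a=b=0$. Note that $f_2\ne0$, since $\kappa$ is not a
collineation.
\begin{itemize}
\item Class V is listed. In class IV we have $\alpha+2\gamma=0$, which gives
\eqref{rev} with $\gamma=-\frac12$, or \eqref{wei}.
\item Class VI cannot occur. The three invariant directions have different values of
$\nu$, so $\sigma$ would fix each of them, which a reflection cannot do.
\item In classes II and III, either $f$ has no zero, or its components have a common
linear factor. If it has no zero, or the factor is $y$, then $a=b=0$. If the factor is
$x$, we have \eqref{rev} with $\gamma=c=0$.
\item In class I, some $\dot y+k\dot x$ is a polynomial in $y+kx$. If $k=0$, then
$a=b=0$. Otherwise $2\gamma=\alpha$, $a=\gamma k^2$ and $b=\beta k^2$. As $f_2\neq0$,
this is \eqref{rev} with $\gamma=\frac12$ and $b=0$.
\end{itemize}

\medskip\noindent\textbf{The case $a=b=0$.} Here
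\[
y'=M(y)=\frac{y+2\e c}{1-2\e\gamma y}.
\]
If $\gamma=c=0$, then $f$ is listed. Otherwise $M$ has infinite order, by Lemma
\ref{period}. So each orbit of $M$ is either a fixed point or infinite, and every
invariant rational function of $y$ is constant.

Suppose that $\dot x=y$, so that $\gamma\ne0$. The variable $u=x-\e y$ satisfies
$u'=u+2\e y$. Write $I$ as a function of $y$ times a quotient of coprime monic
polynomials in $u$. By uniqueness, both polynomials are invariant. One of them has the
form $u^k+R(y)u^{k-1}+\cdots$ with $k\ge1$, and so
\[
R(y)-R(M(y))=2k\e y .
\]
The $M$-orbit of $\infty$ is infinite. On it, the left side has either no pole or at
least two, while the right side has exactly one. This is a contradiction.

Suppose that $\dot x=xy$. The lines through $\p$ are $v=\text{const}$, with $v$ as in
\eqref{uv}, and
\[
v'=g(y')\,v,\qquad g(y)=\frac{1-\e y}{1+\e y}.
\]
Write $I$ as before, now using monic polynomials in $v$. Uniqueness shows that $I$ is a
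rational expression in invariant monomials $R(y)v^k$. Up to constant factors, these are
the powers of a single one, with $k\ge1$. As $I$ has degree two on the lines through
$\p$, this one has $\deg R\le2$. Its invariance means that
\[
R(y)=R(M(y))\,g(M(y))^k .
\]
Adding orders of vanishing along each $M$-orbit, we see that the zero and the pole of $g$
lie on the same orbit. Say $M^j(-1/\e)=1/\e$. The same relation then shows that $R$ has
$|j|$ zeros or $|j|$ poles on this orbit. So $|j|\le2$.

For $j=\pm1$ we get $c=0$ and $\gamma=\mp1$. The first of these fields is listed, and the
second gives the collineation $\X\mapsto\X/(1-hy)$. For $j=\pm2$, the identity
$M^{-1}(y)=-M(-y)$ shows that $M(\mp1/\e)$ is $0$ or $\infty$. It is not $0$, so
$\gamma=\mp\frac12$. Both fields are listed, and Theorem \ref{T2} is proved. \qed

\begin{example}
In each of the classes II--VI, $\dv f$ vanishes at all isolated zeros of $f$. Consider
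\eqref{rev} with $\gamma c\ne0$, $\gamma\ne\pm\frac12$ and $(a,b)\ne(0,0)$. By the
calculation for class I above, it is not triangular. At its isolated zeros
$(0,\pm\sqrt{-c/\gamma})$ the divergence $(1+2\gamma)y$ is not zero. So its Kahan map has
positive entropy for all but finitely many $h$.

This covers the three isochronous centres for which \cite{MP} gives numerical evidence of
non-integrability. In suitable coordinates they have
\[
(\gamma,a,b,c)=(1,0,-1,1),\qquad(\tfrac14,0,-1,1),\qquad(2,-\tfrac12,0,\tfrac12).
\]
The fourth centre, shown to be integrable in \cite{MP}, has $\gamma=\frac12$ and $b=0$.

Taking $\gamma=-1$ proves the non-integrability reported in \cite{PSZ} for the perturbed
quartic systems, provided that the constant term is non-zero. If it is zero, the field is
in class V, and the Kahan map needs no adjustment. This agrees with
\cite[Theorem 2]{PSZ}. For zero constant term, the adjustment made there only changes
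$a$, so the maps of class V already occur in that family.
\end{example}

\begin{example}
The Lotka--Volterra field $(x(1-y),\,y(x-1))$ is not triangular, and its divergence is
not identically zero. It has exactly two zeros, which excludes classes II and III. The
components of $f_2$ are proportional, which excludes classes V and VI. Its Kahan map
therefore has positive entropy, and no rational integral, for all sufficiently small
$h\ne0$.
\end{example}

\section{Summary}

The Kahan map of a planar quadratic vector field is integrable either for all admissible
step sizes or for only finitely many. The first alternative holds exactly for the classes
I--VI. Apart from collineations, the map is the root of a generalised Manin
transformation for general step size exactly for the families \eqref{four} and
\eqref{wei}. The three classes of \cite{Three} are thus completed by their inhomogeneous
versions, subject to $q(0)=0$ in the quartic case, by the class $i=0$, and by the
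equation $\ddot x=x^2+c$. These results concern the method \eqref{kahan} itself. Methods
whose coefficients depend on the step size, as in \cite{PSZ,SST}, give further integrable
maps and are not classified here.

\end{document}
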